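\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathcal P}
\newcommand{\mat}{\C^{2\times2}}
\newcommand{\matn}{\C^{n\times n}}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bm}[1]{\begin{bmatrix}#1\end{bmatrix}}
\numberwithin{equation}{section}

\begin{document}
\title[$\mu$-related domains and the matrix ball]
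{The $\mu$-related domains that are images of the matrix ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structured singular value $\mu_E(A)$ depends only on the polynomial
$\pi_E(A)=\det(1-AX)$, $X\in E$. We call the structure $E$ \emph{tight}
if the unit balls of $\mu_E$ and of the operator norm have the same image
under $\pi_E$. Agler, Lykova and Young proved that the algebra generated
by a $2\times2$ Jordan cell is tight, the common image being the
pentablock. We extend their theorem to a one-parameter family of domains
which joins the pentablock to the tetrablock. We then find all the tight
unital subalgebras of $\matn$, for every $n$, and show that this family
contains the only ones that are not self-adjoint. We also find all tight
subspaces of $\mat$, all tight hyperplanes, and all tight subspaces
spanned by the identity and one other matrix.
\end{abstract}
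\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In this paper we determine how far the main theorem on the pentablock
extends to other instances of the structured singular value. Let $E$ be a
linear subspace of $\matn$ and let $\B$ be the open unit ball of $\matn$
in the operator norm. The \emph{structured singular value} \cite{Do} of
$A\in\matn$ is given by
\[
1/\mu_E(A)=\inf\{\|X\|:X\in E,\ \det(1-AX)=0\}.
\]
It depends only on the polynomial $\pi_E(A)$ on $E$ defined by
$\pi_E(A)(X)=\det(1-AX)$, and it satisfies $\mu_E(A)\le\|A\|$.

\begin{definition}
The subspace $E$ is \emph{tight} if
$\pi_E(\B)=\pi_E(\{A:\mu_E(A)<1\})$.
\end{definition}

By homogeneity and compactness, $E$ is tight if and only if
\begin{equation}\label{minnorm}
\mu_E(A)=\min\{\|B\|:\pi_E(B)=\pi_E(A)\}\quad\mbox{for all }A\in\matn.
\end{equation}
For this it suffices that $\pi_E(A)$ be the image of a contraction
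whenever $\mu_E(A)<1$. Tightness is preserved by $E\mapsto E^*$ and by
$E\mapsto UEV$ for unitary $U,V$.

The scalar and the diagonal matrices in $\mat$ are tight; the
corresponding images of $\B$ are the symmetrised bidisc \cite{AY} and the
tetrablock \cite{AWY}. Agler, Lykova and Young \cite[Theorem 5.2]{ALY}
proved that the span of the identity and a $2\times2$ Jordan cell is
tight, and described the image, the \emph{pentablock}, by inequalities.
They observed that the coincidence of the two images is what brings the
function theory of $\B$ to bear on $\mu$-synthesis, and asked whether
these examples belong to a wider class.

Several other cases are known. Biswas, Pal and Tomar found that the two
images differ for the upper triangular $2\times2$ matrices, which give
rise to the hexablock \cite{BPT1,BPT2}. Pal and Tomar \cite{PT}
characterized the subspaces for which $\mu_E=\|\cdot\|$; these are
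obviously tight. Certain block diagonal structures are tight by results
of Doyle and Packard \cite{Do,PD}, and of Grinshpan,
Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW}, who built on
work of Kummert \cite{Ku}. We recall these results in Section
\ref{blocks}. To our knowledge no classification has been given, even for
$n=2$.

Our first result places the theorem of \cite{ALY} in a family. For
$0\le t\le1$ let
\[
E_t=\spa\left\{1,\bm{0&1\\t&0}\right\},\qquad
\pi_t(A)=(a_{21}+ta_{12},\tr A,\det A),\qquad \PP_t=\pi_t(\B).
\]
Then $\PP_0$ is the pentablock and $\PP_1$ is linearly equivalent to the
tetrablock. The following statement is part of Theorem \ref{family}; here
$\D$ is the open unit disc.

\begin{theorem}\label{first}
Let $0\le t\le 1$, let $a\in\C$ and let
$(s,p)=(\la_1+\la_2,\la_1\la_2)$ with $\la_1,\la_2\in\D$. The following
are equivalent.
\begin{enumerate}
\item $(a,s,p)\in\PP_t$;
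\item $(a,s,p)=\pi_t(A)$ for some $A$ such that $\mu_{E_t}(A)<1$;
\item $a$ lies in the open elliptical disc with foci
$\pm\sqrt t(\la_1-\la_2)$ and major axis of length
\[
(1+t)|1-\bar\la_2\la_1|+(1-t)(1-|\la_1|^2)^{1/2}(1-|\la_2|^2)^{1/2}.
\]
\end{enumerate}
\end{theorem}

The principal result is that, among algebras, nothing further is
possible. An algebra is \emph{unital} if it contains the identity matrix.
A \emph{full block} is an algebra $\C^{k\times k}$ with $k\ge1$, and a
\emph{repeated scalar block} is an algebra $\C1_m$ with $m\ge2$.

\begin{theorem}\label{algebras}
A unital subalgebra of $\matn$ is tight if and only if it is unitarily
similar to one of the following.
\begin{enumerate}
\item $E_t$ for some $t\in[0,1)$, with $n=2$;
\item a direct sum of one or two blocks, each full or repeated scalar;
\item a direct sum of three full blocks.
\end{enumerate}
\end{theorem}

Thus the pentablock has no analogue for the algebra generated by a larger
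Jordan cell, or for any other non-self-adjoint unital algebra of matrices
of order $3$ or more. For subspaces that need not be algebras we prove
three further classifications.

\begin{theorem}\label{subspaces}
\begin{enumerate}
\item A subspace $E$ of $\mat$ is tight if and only if either it consists
of singular matrices or, for some unitaries $U$ and $V$, the space $UEV$
is $\C1$, some $E_t$, the space of symmetric matrices, or $\mat$.
\item Let $n\ge2$ and let $N\in\matn$ be non-zero, with singular values
$s_1\ge\dots\ge s_n$. The hyperplane $\{X:\tr NX=0\}$ is tight if and only
if $s_1\le s_2+\dots+s_n$.
\item For $T\in\matn$, the space $\spa\{1,T\}$ is tight if and only if
either $n\le2$ or $T$ is normal with at most two distinct eigenvalues.
\end{enumerate}
\end{theorem}

We do not classify arbitrary subspaces when $n\ge3$; see Section
\ref{conclusions}.

The difficulty in proving that a structure is not tight is that the
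fibres of $\pi_E$ are unknown, and can be much larger than the orbits of
the similarities that fix $E$. We never compute them. Instead we show in
Section \ref{tools} that tightness forces certain determinants of small
order to have accretive representations of the same order, and we test
these representations.

A matrix $Z$ is \emph{accretive} if $\re Z=\half(Z+Z^*)\ge0$. We write
$E_+=\{Z\in E:\re Z>0\}$. We shall often use the fact that an eigenspace
of a contraction for a unimodular eigenvalue, or of an accretive matrix
for an eigenvalue in $i\R$, is a reducing subspace.

\section{Domains between the pentablock and the tetrablock}\label{fam}

Every two-dimensional subspace of $\mat$ that contains $1$ is unitarily
similar to some $E_t$. Indeed, a non-zero matrix of trace zero has zero
diagonal in a suitable orthonormal basis, and we can normalize the other
two entries by reordering the basis, changing its phases and rescaling
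the matrix. If $\pi_t(A)=(a,s,p)$ then
\[
\det\left(1-A\bm{z&w\\tw&z}\right)=1-sz-aw+p(z^2-tw^2),
\]
so we may identify $\pi_{E_t}$ with $\pi_t$. Since $1\in E_t$, the
spectral radius is a lower bound for $\mu_{E_t}$.

\begin{lemma}\label{persym}
If $B=\bm{\alpha&\beta\\\gamma&\alpha}$ and $|\beta|\le|\gamma|$, then
$\mu_{E_t}(B)=\|B\|$ for every $t\in[0,1]$.
\end{lemma}

\begin{proof}
We can suppose that $\|B\|=1$. A unitary matrix has spectral radius $1$,
so we can also suppose that $B$ is not unitary. Let $J=\bm{0&1\\1&0}$.
The matrix $JB$ is symmetric, and by Takagi's factorization
\[
JB=xx^T+\eta\,yy^T,\qquad x=\bm{x_1\\x_2},\quad y=\bm{-\bar x_2\\\bar x_1},
\]
where $\|x\|=1$ and $|\eta|<1$. Hence $\gamma=x_1^2+\eta\bar x_2^2$,
$\beta=x_2^2+\eta\bar x_1^2$ and
\[
0\le|\gamma|^2-|\beta|^2=(1-|\eta|^2)(|x_1|^4-|x_2|^4).
\]
It follows that
\[
|x_1^2-tx_2^2|^2-|tx_1^2-x_2^2|^2=(1-t^2)(|x_1|^4-|x_2|^4)\ge0,
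\]
and so there exists $\xi$ such that $|\xi|\le1$ and
$\xi(x_1^2-tx_2^2)=t\bar x_1^2-\bar x_2^2$. This equation says that the
symmetric contraction $Y=\bar x\bar x^T+\xi\,\bar y\bar y^T$ satisfies
$y_{22}=ty_{11}$. Thus $X=YJ$ is a contraction in $E_t$. Since
$XB\bar x=Yx=\bar x$, we have $\mu_{E_t}(B)\ge1$.
\end{proof}

For $\la_1,\la_2\in\D$ let
\[
c_\pm=\half|1-\bar\la_2\la_1|\pm\half(1-|\la_1|^2)^{1/2}(1-|\la_2|^2)^{1/2}.
\]
These numbers, and the two types of matrix in the next proof, come from
\cite[Proposition 2.3]{ALY}. Lemma \ref{persym} takes the place of the
extremal problem that is solved in \cite[Section 4]{ALY} for $t=0$.

\begin{theorem}\label{family}
Let $0\le t\le1$ and $(a,s,p)\in\C^3$. Write
$(s,p)=(\la_1+\la_2,\la_1\la_2)$ and $\delta=\half(\la_1-\la_2)$, and let
$\gamma$ be a root of greatest modulus of
$\gamma^2-a\gamma+t\delta^2=0$. The following are equivalent.
\begin{enumerate}
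\item $(a,s,p)\in\PP_t$;
\item $(a,s,p)=\pi_t(A)$ for some $A$ such that $\mu_{E_t}(A)<1$;
\item $\la_1,\la_2\in\D$ and $|\gamma|<c_+$;
\item $\la_1,\la_2\in\D$ and
$|a-2\sqrt t\,\delta|+|a+2\sqrt t\,\delta|<2(c_++tc_-)$.
\end{enumerate}
Moreover, if $\pi_t(A)=(a,s,p)$ and $r=\max\{|\gamma|,|\delta|\}$, then
\begin{equation}\label{formula}
\mu_{E_t}(A)=\half\sqrt{\tau+2|p|}+\half\sqrt{\tau-2|p|},\qquad
\tau=\half|s|^2+r^2+|\delta|^4/r^2,
\end{equation}
where the last term is taken to be $0$ if $r=0$.
\end{theorem}

\begin{proof}
Let $\gamma'$ be the other root, so that $|\gamma'|\le|\delta|$, and let
$\Sigma=|a-2\sqrt t\,\delta|+|a+2\sqrt t\,\delta|$. For suitable square
roots, $a\pm2\sqrt t\,\delta=(\sqrt\gamma\pm\sqrt{\gamma'})^2$. Hence
$\Sigma=2|\gamma|+2|\gamma'|$ and
\begin{equation}\label{ell}
(c-|\gamma|)(c-|\gamma'|)=c^2-\half c\Sigma+t|\delta|^2\quad\mbox{for all }c\in\R.
\end{equation}
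We construct $B$ such that $\pi_t(B)=(a,s,p)$ and $\mu_{E_t}(B)=\|B\|$.
If $|\gamma|>|\delta|$ then, by Lemma \ref{persym}, we may take
\[
B=\bm{\half s&\delta^2/\gamma\\\gamma&\half s}.
\]
If $|\gamma|\le|\delta|$ then $\Sigma\le2(1+t)|\delta|$, by \eqref{ell}
with $c=|\delta|$ (and trivially if $\delta=0$). Thus $a$ lies in the
closed, possibly degenerate, elliptical disc
$\{\delta(y+t\bar y):|y|\le1\}$. Write $a=\delta(y+t\bar y)$ accordingly
and let
\[
B=\half s+\delta\bm{x&\bar y\\y&-x},\qquad x=\sqrt{1-|y|^2}.
\]
This matrix is normal, with eigenvalues $\la_1,\la_2$, and so again
$\mu_{E_t}(B)=\|B\|$.

Every $A$ such that $\pi_t(A)=(a,s,p)$ therefore satisfies
$\|A\|\ge\mu_{E_t}(A)=\|B\|$. It follows that (1) and (2) are both
equivalent to $\|B\|<1$. In either case $\tr B^*B=\tau$ and $\det B=p$,
which gives \eqref{formula}.

Each of the four conditions implies that $\la_1,\la_2\in\D$, which we now
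assume. Direct expansion yields
\[
c_+c_-=|\delta|^2,\qquad c_+^2+c_-^2=1-\half|s|^2+|p|^2,
\]
and in particular $c_-\le|\delta|<c_+$. If $|\gamma|\le|\delta|$ then
both $\|B\|<1$ and (3) hold. If $|\gamma|>|\delta|$ then
\[
|\gamma|^2\det(1-B^*B)=(c_+^2-|\gamma|^2)(|\gamma|^2-c_-^2).
\]
As $|\det B|<1$, we have $\|B\|<1$ exactly when this expression is
positive, that is, when (3) holds. Finally (3)$\Leftrightarrow$(4) by
\eqref{ell} with $c=c_+$.
\end{proof}

Thus every $E_t$ is tight, and $\PP_t$ is a bounded domain in $\C^3$
which is fibred over the symmetrised bidisc by elliptical discs.

\section{Three consequences of tightness}\label{tools}

Say that a linear map $\sigma:E\to\C^{k\times k}$ is \emph{admissible} if
it is a limit of maps of the form $X\mapsto LXR$, where
$L\in\C^{k\times n}$ and $R\in\C^{n\times k}$. If $\sigma$ is admissible
then so is any square map $L'\sigma R'$. If an admissible map is block
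triangular then its block diagonal part is admissible, as one sees on
conjugating by $\diag(1,\eps1,\eps^21,\dots)$ or its inverse and letting
$\eps\to0$.

\begin{lemma}\label{closure}
Let $E$ be tight, let $\sigma:E\to\C^{k\times k}$ be admissible and let
$A\in\C^{k\times k}$. If $\det(1-A\sigma(X))\ne0$ for all $X\in E\cap\B$,
then there is a contraction $B\in\matn$ such that
$\det(1-A\sigma(X))=\det(1-BX)$ for all $X\in E$.
\end{lemma}

\begin{proof}
Let $\sigma(X)=\lim L_jXR_j$ and $A_j=R_jAL_j$. Then $\pi_E(A_j)$
converges to $\det(1-A\sigma(\cdot))$ uniformly on compact sets, and so
$\limsup\mu_E(A_j)\le1$. By \eqref{minnorm} there exist $B_j$ such that
$\pi_E(B_j)=\pi_E(A_j)$ and $\|B_j\|=\mu_E(A_j)$. Take $B$ to be a
cluster point of $(B_j)$.
\end{proof}

The second consequence resembles the factorization property
$\mathbb A_1(1)$ in the theory of dual algebras \cite{BFP}.

\begin{lemma}\label{rankone}
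If $E$ is tight and $\ell:E\to\C$ is admissible, then there exist
$u,v\in\C^n$ such that $\ell(X)=\ip{Xu}v$ on $E$ and
$\|u\|\|v\|\le\|\ell\|$.
\end{lemma}

\begin{proof}
We can suppose that $\|\ell\|=1$. By Lemma \ref{closure},
$1-\ell(X)=\det(1-BX)$ for some contraction $B$. Choose a contraction
$X_0\in E$ such that $\ell(X_0)=1$. Then $BX_0$ is a contraction with
eigenvalues $1,0,\dots,0$. If $u$ is a unit vector fixed by $BX_0$, then
$\C u$ is reducing, and so the adjugate of $1-BX_0$ is $uu^*$. On
differentiating at $X_0$ in the direction $X$ we find that
$\ell(X)=\ip{BXu}u$. Take $v=B^*u$.
\end{proof}

The third is the main tool of the paper. Its point is that the
representing matrices have order $k$, however large $n$ may be.

\begin{proposition}\label{reduction}
Let $E$ be tight and contain $1$. Let $\sigma:E\to\C^{k\times k}$ be
admissible, with $\sigma(1)=1$, and let $C_0\in\C^{k\times k}$ satisfy
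$\det(C_0+\sigma(Z))\ne0$ for all $Z\in E_+$. Then there exist an
isometry $V:\C^k\to\C^n$ and an accretive $C\in\C^{k\times k}$ such that
\begin{equation}\label{red}
\det(\la C_0+\sigma(Z))=\det(\la C+V^*ZV)\quad\mbox{for all }\la\in\C,\ Z\in E.
\end{equation}
In particular, $\sigma(Z)$ and $V^*ZV$ have the same characteristic
polynomial for every $Z\in E$.
\end{proposition}

\begin{proof}
For small $\eps>0$ let $A_\eps=(1+\eps C_0)^{-1}$. If $X=1-\eps Z$ then
\[
\det(1-A_\eps\sigma(X))=\eps^k\det A_\eps\,\det(C_0+\sigma(Z)),
\]
and $Z\in E_+$ when $X\in E\cap\B$. Lemma \ref{closure} provides a
contraction $B_\eps$ such that
$\det(1-A_\eps\sigma(X))=\det(1-B_\eps X)$ on $E$. Consequently
\begin{equation}\label{epsid}
\det A_\eps\,\det(C_0+\sigma(Z))=\eps^{-k}\det(1-B_\eps+\eps B_\eps Z).
\end{equation}
On taking $X$ to be scalar we see that the non-zero eigenvalues of
$B_\eps$ are the $k$ eigenvalues of $A_\eps$, which are $1+O(\eps)$.
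Choose a unitary $U_\eps$ for which
\[
U_\eps^*B_\eps U_\eps=\bm{1-\eps C_\eps&D_\eps\\0&N_\eps},
\]
where $C_\eps\in\C^{k\times k}$ is upper triangular, with diagonal
entries that remain bounded as $\eps\to0$, and $N_\eps$ is strictly upper
triangular. Since $1-\eps C_\eps$ is a contraction, $C_\eps$ is
accretive. Its entries therefore satisfy
$|c_{ij}|^2\le4\re c_{ii}\,\re c_{jj}$ for $i<j$, and so $C_\eps$ is
bounded.

Along some sequence $\eps\to0$ the matrices $U_\eps,C_\eps,D_\eps,N_\eps$
converge, to $U,C,D,N$ say. As $\bm{1&D\\0&N}$ is a contraction, $D=0$.
Let $V$ consist of the first $k$ columns of $U$. Conjugate the matrix on
the right of \eqref{epsid} by $U_\eps$ and divide its first $k$ columns
by $\eps$. In the limit we obtain
\[
\det(C_0+\sigma(Z))=\det\bm{C+V^*ZV&0\\ *&1-N}=\det(C+V^*ZV).
\]
Replace $Z$ by $Z/\la$ to get \eqref{red}.
\end{proof}

\section{Hyperplanes and subspaces of $\mat$}\label{small}

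We write $\|\cdot\|_1$ for the trace norm. The condition on $N$ in
Theorem \ref{subspaces}(2), and the use of Mirsky's inequality below, are
familiar from low rank matrix recovery \cite{OMFH}. The passage from
vectors to the equality $\mu_E=\|\cdot\|$ is as in \cite{PT}.

\begin{proof}[Proof of Theorem {\rm\ref{subspaces}(2)}]
Let $E=\{X:\tr NX=0\}$. By duality, the functional $X\mapsto\tr GX$ on
$E$ has norm $\min_\la\|G+\la N\|_1$.

Suppose that $s_1\le s_2+\dots+s_n$. Mirsky's inequality \cite{Mi} states
that $\|F-G\|_1\ge\sum_j|s_j(F)-s_j(G)|$, where the singular values are
listed in decreasing order. For unit vectors $u,v$ it gives
\[
\|uv^*+\la N\|_1\ge1-|\la|s_1+|\la|(s_2+\dots+s_n)\ge1.
\]
Hence $X\mapsto\ip{Xu}v$ has norm $1$ on $E$, and some contraction
$X\in E$ satisfies $Xu=v$. If $\|A\|=1$, choose $u,v$ so that $Av=u$;
then $AXu=u$. Thus $\mu_E=\|\cdot\|$, and $E$ is tight.

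Conversely, suppose that $E$ is tight and $s_1>s_2+\dots+s_n$. We can
assume that $N=\diag(1,s_2,\dots,s_n)$. By Lemma \ref{rankone}, if
$X\mapsto\tr GX$ is admissible and non-zero on $E$, then the least trace
norm in the coset $G+\C N$ is attained at a matrix of rank one.

If $\rank N\ge3$, take $G=e_1e_1^*$. It is the only matrix of rank one in
its coset, and yet $\|G-N\|_1<1=\|G\|_1$.

If $\rank N\le2$, take $G=e_1e_2^*+e_2e_1^*$, so that $\|G\|_1=2$. When
$s_2>0$ the matrices of rank one in the coset are $G\pm s_2^{-1/2}N$, and
they have trace norm $s_2^{1/2}+s_2^{-1/2}>2$. When $s_2=0$ the coset
contains no matrix of rank one, but the functional is admissible because
$G+\eps^{-1}N+\eps e_2e_2^*$ has rank one. In every case we have a
contradiction.
\end{proof}

In particular we recover the fact \cite{BPT1} that the algebra of upper
triangular $2\times2$ matrices is not tight.

\begin{proof}[Proof of Theorem {\rm\ref{subspaces}(1)}]
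Suppose that $E$ consists of singular matrices. Its non-zero elements
then have a common kernel or a common range. After taking adjoints if
necessary, $E=\{xu^*:x\in L\}$ for a unit vector $u$ and a subspace $L$.
Given $A$, let $y$ be the projection of $A^*u$ on $L$. Then
$\det(1-Axu^*)=1-\ip xy$, so that $\pi_E(A)=\pi_E(uy^*)$ and
$\mu_E(A)=\|y\|=\|uy^*\|$. Hence $E$ is tight.

The spaces $\C1$ and $\mat$ are clearly tight, and so is $E_t$, by
Theorem \ref{family}. By part (2), a three-dimensional space is tight
exactly when its annihilator is spanned by a unitary, that is, when some
$UEV$ is the space of symmetric matrices.

It remains to show that a tight $E$ of dimension at most $2$ which
contains an invertible matrix $X_0$ contains a unitary. The elements of
$X_0^{-1}E$ have a common eigenvector. On replacing $E$ by some $UEV$ we
can therefore assume that $E$ consists of upper triangular matrices. The
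diagonal entries $\ell_1,\ell_2$ are non-zero functionals of norm at most
$1$, and $\diag(\ell_1,\ell_2)$ is admissible. By Lemma \ref{closure}
there is a contraction $B$ such that
\[
\det(1-BX)=\left(1-\frac{\ell_1(X)}{\|\ell_1\|}\right)
\left(1-\frac{\ell_2(X)}{\|\ell_2\|}\right).
\]
The quadratic terms show that $\|\ell_1\|\|\ell_2\|\det B=1$, whence
$\|\ell_1\|=\|\ell_2\|=1$. Thus $E$ contains contractions
$\diag(1,\alpha)$ and $\diag(\beta,1)$. Either they are independent, and
then $1\in E$, or $\alpha\beta=1$, and then they are unitary.
\end{proof}

\section{Antisymmetric structures}\label{anti}

In this section $E$ is \emph{antisymmetric}, which means that
$E\cap E^*=\C1$. Let
\[
\mathcal K=\{Z\in E:\re Z\ge0,\ \tr Z=n\}.
\]
The real-linear map $Z\mapsto\re Z$ is injective on the elements of $E$
that have real trace, and so $\mathcal K$ is compact. Every element of
$E_+$ has the form $aZ+ib$ with $a>0$, $b\in\R$ and $Z\in\mathcal K$. For
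a linear functional $\phi$ on $E$ such that $\phi(1)=1$, define
\[
m(\phi)=\min_{Z\in\mathcal K}\re\phi(Z).
\]
If $m(\phi)\ge0$ then $\re\phi>0$ on $E_+$. If, in addition, $\ell$ is a
non-zero functional such that $\ell(1)=0$, then
\begin{equation}\label{ray}
m(\phi+s\ell)=0\quad\mbox{for some }s\ge0.
\end{equation}
Indeed, $\mathcal K$ contains $1+H$ for all small $H\in E$ of trace zero,
so that $m(\phi+s\ell)<0$ for large $s$, and $m$ is continuous.

\begin{lemma}\label{key}
Let $E$ be tight and antisymmetric, and let $\phi(1)=\psi(1)=1$. If
$m(\phi)=0<m(\psi)$ then $\diag(\phi,\psi)$ is not admissible.
\end{lemma}

\begin{proof}
By compactness there exists $M>0$ such that $|\phi-\psi|\le M\re\psi$ on
$\mathcal K$, and hence on $E_+$. Define $\theta\in(0,\half\pi)$ by
$\sin\theta=1/(M+2)$, and let
\[
q=\phi(\psi+1)+e^{i\theta}
=\det\left(\bm{0&e^{i\theta}\\-1&1}+\bm{\phi&0\\0&\psi}\right).
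\]
Suppose that $q$ vanishes at a point of $E_+$. At that point
$|\phi|=1/|\psi+1|\le1$, and so
\[
|\psi+1|\le|\psi-\phi|+2\le(M+2)\re(\psi+1).
\]
Hence $|\arg(\psi+1)|\le\half\pi-\theta$. As $|\arg\phi|<\half\pi$, the
product $\phi(\psi+1)$ cannot equal $-e^{i\theta}$. Thus $q$ has no zeros
in $E_+$.

If $\diag(\phi,\psi)$ is admissible then, by Proposition
\ref{reduction}, $q(Z)=\det(C+V^*ZV)$ with $C$ accretive. Since
$m(\phi)=0$, there exists $Z_0\in\mathcal K+i\R$ such that
$\phi(Z_0)=0$, and then $\psi(Z_0)\ne0$. The accretive matrix $V^*Z_0V$
has eigenvalues $0$ and $\psi(Z_0)$, so after a unitary change of basis
it is $\diag(0,\psi(Z_0))$. On letting $Z$ range over $\spa\{1,Z_0\}$ we
obtain
\[
x(y+1)+e^{i\theta}=\det(C+\diag(x,y))\quad\mbox{for all }x,y\in\C.
\]
Thus $c_{11}=0$ and $c_{12}c_{21}=-e^{i\theta}$. However, an accretive
matrix with $c_{11}=0$ has $c_{21}=-\bar c_{12}$, so that $c_{12}c_{21}$
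is real. This is a contradiction.
\end{proof}

Let $E$ be any unital algebra and let
$\{0\}=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_r=\C^n$ be a chain of
invariant subspaces for $E$. The compressions $\rho_j$ of $E$ to the
spaces $M_j\ominus M_{j-1}$ will be called the \emph{pieces} of the
chain. They are contractive unital homomorphisms, every eigenvalue of
$\rho_j(X)$ is an eigenvalue of $X$, and $\bigoplus_j\rho_j$ is
admissible. The pieces of a maximal chain are irreducible, and so, by
Burnside's theorem, they map $E$ onto full matrix algebras.

If the algebra $E$ is antisymmetric, then a contraction in $E$ with a
unimodular eigenvalue is scalar, and so is an accretive element of $E$
with an eigenvalue in $i\R$. For the eigenspace is reducing, so the
orthogonal projection onto it is a polynomial in the matrix and belongs
to $E\cap E^*$.

\begin{lemma}\label{interior}
Let $E$ be a tight antisymmetric algebra and let $\rho$ be an irreducible
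piece, acting on $H$. There exist $x,x'\in H$ such that the functional
$\psi=\ip{\rho(\cdot)x}{x'}$ satisfies $\psi(1)=1$ and $m(\psi)>0$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of positive definite operators $Q$ on $H$
such that $Q\rho(Z)$ is accretive for every accretive $Z\in E$. It is a
convex cone containing $1$. We claim that
\begin{equation}\label{sep}
\mbox{if }\ip{Qx}x=\ip{Qy}y\mbox{ for all }Q\in\mathcal C,
\mbox{ then }y=\omega x\mbox{ with }|\omega|=1.
\end{equation}
We can suppose that $\|x\|=\|y\|=1$. Apply Lemma \ref{rankone} to
$\ell=\ip{\rho(\cdot)x}y$, obtaining vectors $u$ and $v$. If $X\in E$ and
$Xu=0$, then $\ell(EX)=\{0\}$, and so $\rho(X)x=0$ by irreducibility.
Hence the formula $\Theta(Xu)=\rho(X)x$ defines a linear map of the
subspace $Eu$ onto $H$. It satisfies $\Theta Z=\rho(Z)\Theta$ for
$Z\in E$, and $\Theta^*y$ is the projection of $v$ on $Eu$.

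Let $Q=(\Theta\Theta^*)^{-1}$. Then $Q\rho(Z)=Q\Theta Z\Theta^*Q$, and so
$Q\in\mathcal C$. Since $\Theta^*Q\Theta$ is an orthogonal projection,
$\ip{Qx}x\le\|u\|^2$. Moreover
$\ip{Q^{-1}y}y=\|\Theta^*y\|^2\le\|v\|^2$. Therefore
\[
1\le\ip{Qy}y\ip{Q^{-1}y}y=\ip{Qx}x\ip{Q^{-1}y}y\le\|\ell\|^2.
\]
It follows that some contraction $X_1\in E$ satisfies $\rho(X_1)x=y$. By
symmetry, some contraction $X_2\in E$ satisfies $\rho(X_2)y=x$. The
contraction $X_2X_1$ has the eigenvalue $1$, and so equals $1$. Thus
$X_1$ is unitary, hence scalar, and \eqref{sep} is proved.

Choose $Q_0$ in the relative interior of $\mathcal C$ and $x\in H$ such
that $\ip{Q_0x}x=1$. Let $x'=Q_0x$, so that $\psi(1)=1$ and
$m(\psi)\ge0$. Suppose that $\re\psi(Z)=0$ for some $Z\in\mathcal K$. The
linear function $Q\mapsto\re\ip{Q\rho(Z)x}x$ is non-negative on
$\mathcal C$ and vanishes at $Q_0$, so it vanishes throughout
$\mathcal C$. Hence \eqref{sep} applies to the vectors $x\pm\rho(Z)x$,
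and
\[
x-\rho(Z)x=\omega(x+\rho(Z)x),\qquad|\omega|=1.
\]
Here $\omega\neq-1$, as $x\ne0$. Thus $Z$ has the eigenvalue
$(1-\omega)/(1+\omega)\in i\R$, and so $Z\in i\R1$. This is contrary to
$\tr Z=n$.
\end{proof}

\begin{proposition}\label{antisym}
If $n\ge3$, the only tight antisymmetric subalgebra of $\matn$ is $\C1$.
\end{proposition}

\begin{proof}
Let $E$ be such an algebra. We first show that
\begin{itemize}
\item[$(*)$] if one piece of a chain is irreducible, then every other
piece takes only scalar values.
\end{itemize}
Let $\psi$ be the functional given by Lemma \ref{interior} for the
irreducible piece. If another piece $\rho$ is not scalar-valued, there
are orthonormal vectors $x,y$ such that $\ip{\rho(\cdot)x}y\ne0$. By
\eqref{ray} there exists $s\ge0$ for which $\phi=\ip{\rho(\cdot)x}{x+sy}$
satisfies $m(\phi)=0$. As $\phi$ and $\psi$ come from different pieces,
$\diag(\phi,\psi)$ is admissible, contrary to Lemma \ref{key}. This
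proves $(*)$.

Consider any maximal chain. It has at least two pieces, since
$E\ne\matn$. By $(*)$ they are all scalar-valued, and hence
one-dimensional. Delete one of the subspaces $M_1,\dots,M_{n-1}$ from the
chain. Two adjacent pieces merge and, because $n\ge3$, an irreducible
piece remains. By $(*)$ the merged piece is scalar-valued. In particular
the $n$ pieces coincide, and so $E=\C1+R$, where $R$ is a nilpotent
ideal.

Suppose that $R\neq\{0\}$. Then $R^2\C^n\subsetneq R\C^n$, where the
products denote linear spans. Choose a subspace $M'$ of codimension one
in $R\C^n$ which contains $R^2\C^n$, and a vector $u$ such that
$Ru\not\subset M'$. The subspaces
\[
M'\subsetneq R\C^n\subsetneq R\C^n+\C u
\]
are invariant, and they are consecutive members of a maximal chain. If we
delete the middle one, then some element of $R$ acts on the merged piece
as a non-zero nilpotent. This contradicts the previous paragraph.
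\end{proof}

\section{Block diagonal structures}\label{blocks}

We use two published results.

\begin{theorem}[{\cite{Do,PD}}]\label{PDthm}
Let $E$ be a direct sum of $S$ repeated scalar blocks and $F$ full
blocks, where $2S+F\le3$. Then $\mu_E(A)=\inf\|DAD^{-1}\|$ for every $A$,
the infimum being over the invertible matrices $D$ that commute with $E$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{GKVW}}]\label{GKVWthm}
Let $p$ be a non-constant polynomial of bidegree $(n_1,n_2)$ which has no
zeros in $\D^2$ and satisfies $p(0,0)=1$. Then
$p(z_1,z_2)=\det(1-K(z_11_{n_1}\oplus z_21_{n_2}))$ for some contraction
$K$.
\end{theorem}

Since $\pi_E(DAD^{-1})=\pi_E(A)$, the structures in Theorem \ref{PDthm}
are tight. So is a direct sum of two repeated scalar blocks: apply
Theorem \ref{GKVWthm} to $\pi_E(A)$, and border $K$ with zeros if the
bidegree is not maximal. Together these are the algebras in Theorem
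\ref{algebras}(2) and (3).

The formula in Theorem \ref{PDthm} fails when $2S+F>3$ \cite{PD}. That
does not by itself disprove tightness, as the case $S=2$, $F=0$ shows,
and so we need an example.

\begin{proposition}\label{four}
Neither the algebra of diagonal $4\times4$ matrices nor its subalgebra
$\{\diag(z,z,x,y):z,x,y\in\C\}$ is tight.
\end{proposition}

\begin{proof}
Let
\begin{align*}
f(z,z')&=\tfrac1{20}\{3(1+z)(1+z')+4i(1-z)(1-z')\}=f_0+f_1z+f_2z'+f_3zz',\\
g(z)&=\tfrac1{10}(3+z)=g_0+g_1z.
\end{align*}
If $z=e^{2i\alpha}$ and $z'=e^{2i\beta}$ with $\alpha,\beta$ real, then
\begin{align*}
5|f|&=|3\cos\alpha\cos\beta-4i\sin\alpha\sin\beta|
\le\max\{3,4|\sin\alpha|\},\\
5|g|&=\sqrt{4-3\sin^2\alpha}\le2.
\end{align*}
For $0\le s\le1$ we have $(5-4s)^2-(4-3s^2)=(1-s)(21-19s)\ge0$. Hence
$|f|+|g|\le1$ on the torus, and therefore on the closed bidisc. Equality
holds at $(1,1)$, where $|g|=\frac25$, and at $(-1,-1)$, where
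$|g|=\frac15$.

Expansion of the determinant shows that
\[
\det(1-A\diag(z,z',x,y))=1-f(z,z')x-g(z)xy,\qquad
A=\bm{0&0&1&0\\f_3&0&f_2&0\\f_1&1&f_0&1\\g_1&0&g_0&0}.
\]
This polynomial has no zeros in $\D^4$. If either algebra is tight then,
by Lemma \ref{closure}, there is a contraction $B$, with $2\times2$
blocks $B_{ij}$, such that
\[
\det(1-B\diag(z,z,x,y))=1-f(z,z)x-g(z)xy.
\]
On putting $x=y=0$ we see that $B_{11}$ is nilpotent. The transfer
function
\[
G(z)=B_{22}+zB_{21}(1-zB_{11})^{-1}B_{12}
\]
of the contraction $B$ is thus a polynomial, and $\|G(z)\|\le1$ for
$|z|\le1$. By Schur's determinant formula,
$\det(1-G(z)\diag(x,y))=1-f(z,z)x-g(z)xy$. Hence $G_{11}=f(z,z)$,
$G_{22}=0$ and $G_{12}G_{21}=g$. For $|z|=1$ it follows that
\[
0\le\det(1-G^*G)=(1-|g|)^2-|f(z,z)|^2-(|G_{12}|-|G_{21}|)^2.
\]
Consequently $|G_{12}|^2=|G_{21}|^2=|g|$ at $z=\pm1$, and so neither
$G_{12}$ nor $G_{21}$ is constant. This is impossible, since their
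product has degree one.
\end{proof}

\section{The classification of tight algebras}\label{class}

We first show that tightness passes to certain compressions.

\begin{lemma}\label{hered}
Let $E$ be a tight unital algebra and let $W:\C^k\to\C^n$ be an isometry.
Then $F=W^*EW$ is a tight unital algebra if either
\begin{enumerate}
\item $WW^*\in E$, or
\item $E$ is commutative and self-adjoint, and $\ran W$ is invariant for
$E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $F$ is a unital algebra. Let $\mu_F(A)<1$, so that $1-A$ is
invertible, and let $C_0=(1-A)^{-1}(1+A)$. The map
$X\mapsto Y=(1+X)(1-X)^{-1}$ takes the open unit ball of $F$ onto $F_+$,
and
\begin{equation}\label{cayley}
(1-A)(C_0+Y)(1-X)=2(1-AX).
\end{equation}
Hence Proposition \ref{reduction} applies to $C_0$ and
$\sigma(Z)=W^*ZW$. Let $C$ and $V$ be as in that proposition.

We claim that the map $Z\mapsto V^*ZV$ is unitarily equivalent to
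$\sigma$. In case (1), every eigenvalue of $V^*WW^*V$ is $1$, and so
$\ran V=\ran W$. In case (2), $E$ is spanned by orthogonal projections
$P_i$ with sum $1$. The Hermitian matrix $V^*P_iV$ has the same
characteristic polynomial as the projection $\sigma(P_i)$. It is
therefore a projection of the same rank, and $\sum_iV^*P_iV=1$. The claim
follows in both cases.

After a unitary conjugation of $C$ we thus have
$\det(C_0+Y)=\det(C+Y)$ on $F$. The matrix $B=(C-1)(C+1)^{-1}$ is a
contraction, and \eqref{cayley} also holds with $B,C$ in place of
$A,C_0$. Hence $\pi_F(A)$ and $\pi_F(B)$ are proportional. They agree at
$0$, so they are equal.
\end{proof}

Now let $E$ be a tight unital subalgebra of $\matn$, where $n\ge3$.
Choose mutually orthogonal minimal projections $P_1,\dots,P_r$ of the
$C^*$-algebra $E\cap E^*$ whose sum is $1$.

\begin{lemma}\label{diagonal}
$P_iEP_i=\C P_i$ for every $i$.
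\end{lemma}

\begin{proof}
Let $P=P_i$. Regarded as an algebra on $\ran P$, the corner $PEP$ is
antisymmetric, by minimality, and tight, by Lemma \ref{hered}. Suppose
that $PEP\ne\C P$. Then $\rank P=2$, by Proposition \ref{antisym}. By
antisymmetry, $PEP$ has dimension $2$ and is spanned by $P$ and a matrix
$T$ which is not normal.

Let $\rho=\bigoplus_j\rho_j$ be the sum of the pieces of a maximal chain
for $E$. Each $\rho_j(P)$ is an orthogonal projection. If it has rank
$d$, then $\rho_j(PEP)$ has dimension $d^2$, by Burnside's theorem, and
so $d\le1$. The sum of these ranks is $\tr P=2$. Hence $\ran\rho(P)$ has
an orthonormal basis $f_1,f_2$ of eigenvectors of $\rho(T)$. As $n\ge3$
there is also a unit vector $f_3\in\ker\rho(P)\subset\ker\rho(T)$.

Let $\sigma$ be the compression of $\rho$ to the orthonormal pair
$f_1,(f_2+f_3)/\sqrt2$. Then $\sigma$ is admissible,
$\sigma(P)=\diag(1,\half)$, and $\sigma(T)$ is diagonal. Thus
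$\sigma(H)=0$ for some $H$ of the form $T-\alpha1-\beta P$. Let
$C_0=\bm{0&1\\-1&0}$. For $Z\in E_+$ we have $\re(C_0+\sigma(Z))>0$, so
Proposition \ref{reduction} applies. With $G=V^*PV$ it gives
\[
\det(\la C+\xi1+\eta G+\zeta V^*HV)=\la^2+(\xi+\eta)(\xi+\half\eta)
\quad\mbox{for all }\la,\xi,\eta,\zeta.
\]
The determinant is a non-degenerate quadratic form on the
four-dimensional space $\mat$. The last equation shows that
$\spa\{C,1,G\}$ is a non-degenerate subspace of dimension three for this
form, and that $V^*HV$ is isotropic and orthogonal to it. The orthogonal
complement of such a subspace is a non-isotropic line. Hence $V^*HV=0$,
that is, $V^*TV=\alpha1+\beta G$.

Now $G\ge0$ and $\det G=\half$, so that $U=PVG^{-1/2}$ is an isometry of
$\C^2$ onto $\ran P$. Since $U^*TU=\alpha G^{-1}+\beta1$ is normal, $T$
is normal. This is a contradiction.
\end{proof}

The equality case in the next proof is akin to an observation of Bickel
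on boundary zeros of determinants of row contractions, which is recorded
in \cite{KPS}.

\begin{lemma}\label{offdiagonal}
If $i\ne j$ and $P_iEP_j\ne\{0\}$, then $\rank P_i=\rank P_j=1$ and
$P_jEP_i\ne\{0\}$.
\end{lemma}

\begin{proof}
Choose $S\in P_iEP_j$ of norm one, and unit vectors $e_1\in\ran P_i$ and
$e_2\in\ran P_j$ such that $Se_2=e_1$. Suppose that $\ran P_i$ contains a
unit vector $e_3\perp e_1$. Define functionals $z,w$ on $E$ by
$P_iXP_i=z(X)P_i$ and $w(X)=\ip{Xe_2}{e_1}$. Then
\[
\bm{e_1&e_3}^*X\bm{e_2&e_3}=\bm{w(X)&0\\ *&z(X)},
\]
and so $\diag(w,z)$ is admissible. Moreover
\[
2|z(X)w(X)|\le|z(X)|^2+|w(X)|^2\le\|X^*e_1\|^2\le\|X\|^2.
\]
By Lemma \ref{closure}, with $A=\sqrt2\bm{0&1\\1&0}$, there is a
contraction $B$ such that $\det(1-BX)=1-2z(X)w(X)$ on $E$.

On taking $X=\la P_i$ we see that $P_iB$ is nilpotent. On taking
$X=(P_i+S)/\sqrt2$ we obtain a unit vector $u$ such that
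$P_iBu+SBu=\sqrt2\,u$. But
\[
\|P_iBu\|^2+\|SBu\|^2\le\|P_iBu\|^2+\|P_jBu\|^2\le1,
\]
and so the parallelogram law forces $P_iBu=SBu=u/\sqrt2$. This
contradicts nilpotence. Hence $\rank P_i=1$, and the same argument
applied to $E^*$ shows that $\rank P_j=1$.

By Lemma \ref{hered}, the compression of $E$ to $\ran(P_i+P_j)$ is tight.
If $P_jEP_i=\{0\}$, this compression is the algebra of upper triangular
$2\times2$ matrices, which is not tight.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{algebras}}]
The algebras in the list are tight, by Theorems \ref{family},
\ref{PDthm} and \ref{GKVWthm}.

Conversely, let $E$ be a tight unital algebra. The case $n=1$ is trivial.
If $n=2$ then, up to unitary similarity, $E$ is $\C1$, some $E_t$, the
upper triangular algebra or $\mat$. The triangular algebra is not tight,
and $E_1$ is unitarily similar to $\C\oplus\C$. Hence $E$ is in the list.

Let $n\ge3$. By Lemmas \ref{diagonal} and \ref{offdiagonal}, the relation
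$P_iEP_j\ne\{0\}$ is an equivalence relation on $\{1,\dots,r\}$. A class
$\{i\}$ contributes the direct summand $\C P_i$ to $E$. A class with more
than one member consists of projections of rank one, and contributes a
full block. Thus $E$ is unitarily similar to a direct sum of full and
repeated scalar blocks.

If $E$ is not in the list, then either it has at least four blocks, or it
has three, one of which is a repeated scalar block. Choose one $P_i$ from
each of four blocks, or from each of the three. The compression of $E$ to
the range of their sum is commutative and self-adjoint, and it is tight
by Lemma \ref{hered}(1). Its restriction to a suitable four-dimensional
invariant subspace is one of the two algebras of Proposition \ref{four},
and is tight by Lemma \ref{hered}(2). This contradiction completes the
proof.
\end{proof}

\section{The span of the identity and one matrix}\label{pencils}

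For $n=2$ the span of the identity and a Jordan cell is the algebra that
the cell generates. For larger $n$ these are different structures, and
Theorem \ref{subspaces}(3) shows that the smaller one is not tight
either.

\begin{proof}[Proof of Theorem {\rm\ref{subspaces}(3)}]
Let $E=\spa\{1,T\}$. If the minimal polynomial of $T$ has degree at most
$2$, then $E$ is an algebra and the assertion follows from Theorem
\ref{algebras}. Suppose that the degree is at least $3$ and that $E$ is
tight. Either $E$ is antisymmetric or $E=E^*$.

Suppose that $E$ is antisymmetric. Choose $x$ such that $x,Tx,T^2x$ are
linearly independent, and $y$ such that $y\perp x,Tx$ and
$\ip{T^2x}y=1$. Then $y$ and $T^*y$ are independent, because $Tx$ is
orthogonal to the first and not to the second. Any two functionals on $E$
can therefore be written as $\phi(X)=\ip{Xx}{y'}$ and
$\psi(X)=\ip{Xx'}y$ for some $x',y'$. As $\ip{Xx}y=0$ on $E$, the map
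$X\mapsto\bm{y'&y}^*X\bm{x&x'}$ is triangular, and so $\diag(\phi,\psi)$
is admissible. Take $\psi=\frac1n\tr$, for which $m(\psi)=1$, and use
\eqref{ray} to choose $\phi$ with $m(\phi)=0$. This contradicts Lemma
\ref{key}.

Suppose that $E=E^*$. We can assume that $0\le T\le1$ and that $T$ has
eigenvalues $0$, $\tau$ and $1$, where $0<\tau<1$. Let $k$ be the
multiplicity of the eigenvalue $1$, and let $\chi(z1+wT)=z+w$. If
$e_0,e_\tau$ are unit eigenvectors for $0,\tau$, then
\[
\chi(X)=\ip{X(e_0+e_\tau)}{(1-\tau^{-1})e_0+\tau^{-1}e_\tau}.
\]
Together with the eigenspace for $1$, this formula shows that
$X\mapsto\chi(X)1_{k+1}$ is admissible. Since $\|\chi\|=1$, Lemma
\ref{closure} yields a contraction $B$ such that
$\det(1-\la BT)=(1-\la)^{k+1}$. The contraction $BT$ then fixes a
subspace of dimension $k+1$ pointwise. Thus $T$ is isometric on this
subspace, contrary to the definition of $k$.
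\end{proof}

\section{Conclusions}\label{conclusions}

One approach to $\mu$-synthesis is to replace the unit ball of $\mu_E$,
which is usually unbounded, by a polynomial image of the matrix ball.
Theorem \ref{algebras} says exactly when the map $\pi_E$ achieves this
for a unital algebra $E$. Apart from a short list of block diagonal
structures, it does so only for the family $E_t$, of which the structure
studied in \cite{ALY} is an endpoint.

The classification of all tight subspaces of $\matn$ for $n\ge3$ remains
open. It would follow from a classification of non-unital algebras, since
the matrices $\bm{0&X\\0&0}$, $X\in E$, form an algebra which is tight
exactly when $E$ is. Its answer must have a different character, for by
Theorem \ref{subspaces}(2) the tight hyperplanes include a non-empty open
set of hyperplanes when $n\ge3$. The following question is suggested by
our results. If a tight subspace $E$ contains $1$, and $F$ is the algebra
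that $E$ generates, must $F$ be tight and $\mu_E$ equal $\mu_F$?

The geometry of the new domains also invites study. Edigarian \cite{Ed}
has recently answered a question of \cite{ALY} by proving that the
Carath\'eodory distance and the Lempert function of $\PP_0$ are equal,
and the same is true of $\PP_1$ \cite{EKZ}. Is it true of $\PP_t$ for
$0<t<1$?

\end{document}
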